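\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Realizations without Dirichlet bounds]{Holomorphic realizations of pairs of laminations without Dirichlet bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\nu$ be arbitrary measured laminations on a hyperbolic Riemann surface. We show that they come from the two foliations of an integrable holomorphic quadratic differential on a homeomorphic surface exactly when they fill, have finite intersection number, and have no fans. This removes the Dirichlet hypothesis from the Gardiner-Masur theorem of Sagman and \v Sari\'c. We also solve the realization problem for pairs of infinite intersection number, under a growth condition that cannot be omitted. Finally, we answer a question of Sagman and \v Sari\'c: the boundary maps of an energy minimizing sequence converge to that of the realization, but need not be uniformly quasisymmetric.
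\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a closed Riemann surface of genus at least two, Hubbard and Masur \cite{HM} showed that each class of measured foliations contains the horizontal foliation of exactly one holomorphic quadratic differential. \v Sari\'c \cite{Sa24,Sa25} carried this over to all hyperbolic Riemann surfaces, where integrable differentials correspond to partial measured foliations of finite Dirichlet integral.

Gardiner and Masur \cite{GM} prescribed both foliations and let the complex structure vary. On a closed surface this can be done, in a unique way, when the pair fills (see \cite{We} for a proof by energy minimization). The closest work to ours is the recent theorem of Sagman and \v Sari\'c \cite[Theorem 1.1]{SS}. It concerns two laminations on any hyperbolic Riemann surface $X$ \emph{that both come from foliations of finite Dirichlet integral on $X$}. Such a pair is realized by an integrable differential on a homeomorphic surface exactly when it fills, and the realization is unique and minimizes energy.

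The Dirichlet hypothesis depends on the conformal structure of $X$, whereas realizability is unchanged by a change of marking. Here we remove the hypothesis. We find all pairs of laminations that come from integrable differentials, and then pass to differentials of infinite area.

Write $X=\D/\Gamma$ and let $\Lambda\subset S^1$ be the limit set. We regard a measured lamination as a $\Gamma$-invariant Radon measure on the geodesics of $\D$ whose support, the set of \emph{leaves}, contains no crossing pair. Following \cite{SS}, $\mu$ and $\nu$ \emph{fill} if $i(\mu,\eta)+i(\nu,\eta)>0$ for all complete simple geodesics $\eta$ on $X$. An \emph{axis} is a lift of a closed geodesic. A \emph{fan} is a set of leaves of positive measure that have a common endpoint and are not axes. A \emph{marking} is an orientation preserving homeomorphism $f:X\to Y$ onto a hyperbolic Riemann surface whose lift extends to a homeomorphism of $\overline\D$.

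\begin{defn}
A \emph{realization} of $(\mu,\nu)$ consists of a marking $f:X\to Y$ and a holomorphic quadratic differential $q\not\equiv0$ on $Y$ whose lift to $\D$ has the following properties.
\begin{enumerate}
\item[(R1)] Almost every horizontal or vertical trajectory has two distinct endpoints on $S^1$, and the two foliations straighten to $f_*\mu$ and $f_*\nu$.
\item[(R2)] The two trajectories through almost every point straighten to crossing geodesics.
\end{enumerate}
Two realizations $(f,Y,q)$ and $(f',Y',q')$ are \emph{isomorphic} if there is a biholomorphism $Y\to Y'$ taking $q$ to $q'$ whose lift has the same boundary values as the lift of $f'\circ f^{-1}$.
\end{defn}

Condition (R2) says that the foliations are in minimal position. It follows from (R1) when $q$ is integrable or when there are no fans (Lemma \ref{lem:R2}). So for integrable $q$ this is the notion used in \cite{SS}.

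\begin{thm}\label{thm:finite}
Let $\mu$ and $\nu$ be any measured laminations on any hyperbolic Riemann surface. The pair has a realization with $q$ integrable if and only if it fills, $i(\mu,\nu)<\infty$, and neither lamination has a fan. The realization is unique up to isomorphism, even among those that are not assumed integrable, and $\|q\|_{L^1}=i(\mu,\nu)$.
\end{thm}

The pairs treated in \cite{SS} have no fans \cite[Lemma 2.6]{SS} and have finite intersection number \cite[Proposition 1.1]{SSh}. Theorem \ref{thm:finite} therefore contains the existence and uniqueness statements of \cite{SS}, which we do not use. For weighted multicurves, it says that filling and $i(\mu,\nu)<\infty$ are all that matters, whatever the geometry of $X$.

For infinite area we need two invariants. Sending a crossing pair of leaves to its crossing point pushes the product of $\mu$ and $\nu$ to a measure $\mu\times\nu$ on $\D$. This descends to a measure on $X$ of total mass $i(\mu,\nu)$. Fix $o\in\D$, and let $\delta(o,z)$ be the $(\mu+\nu)$-measure of the leaves that strictly separate $o$ from $z$. Let $A(r)$ be the $\mu\times\nu$-measure of the image of $\{z:\delta(o,z)\le r\}$ in $X$. The pair has \emph{slow growth} if
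\begin{equation}\label{eq:slow}
\int_0^\infty\frac{r\,dr}{1+A(r)}=\infty .
\end{equation}
Moving $o$ changes $\delta$ by a bounded amount, so the choice of $o$ is irrelevant. The condition holds if $i(\mu,\nu)<\infty$, and more generally if $A(r)=O(r^2\log r)$.

Call an oriented leaf of one lamination \emph{finite} if its forward half has finite transverse measure for the other. The \emph{exit measure} of $E\subset S^1$ is the $(\mu+\nu)$-measure of the finite oriented leaves whose forward endpoint lies in $E$.

\begin{thm}\label{thm:main}
A pair $(\mu,\nu)$ of slow growth on a hyperbolic Riemann surface has a realization if and only if
\begin{enumerate}
\item it fills,
\item every point of $S^1$ has exit measure zero, and
\item every open arc of $S^1\setminus\Lambda$ has positive exit measure.
\end{enumerate}
The realization has area $i(\mu,\nu)\in(0,\infty]$. A filling pair of arbitrary growth has at most one realization up to isomorphism.
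\end{thm}

In a filling pair no axis is a finite leaf, by periodicity. So if $\Gamma$ is of the first kind, a pair of slow growth without fans is realizable exactly when it fills. Both implications of Theorem \ref{thm:main} fail if (\ref{eq:slow}) is omitted (\S\ref{sec:examples}).

\subsubsection{Further results}
We also strengthen the remaining assertion of \cite[Theorem 1.1]{SS}, energy minimization, to a stability statement.

\begin{thm}\label{thm:stable}
Let $(f,Y,q)$ be an integrable realization of $(\mu,\nu)$, with boundary map $h:S^1\to S^1$. Let $f_n:X\to Z_n$ be markings whose boundary maps $h_n$ are normalized to agree with $h$ at three fixed points. Let $q_{1,n},q_{2,n}$ be integrable holomorphic quadratic differentials on $Z_n$ whose horizontal foliations straighten to $(f_n)_*\mu$ and $(f_n)_*\nu$. Then
$$\|q_{1,n}\|+\|q_{2,n}\|\ge 2\|q\|.$$
If the left side tends to $2\|q\|$, then $h_n\to h$ uniformly.
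\end{thm}

The theorem applies equally to Dirichlet integrals of proper partial measured foliations. Indeed, a foliation with finite Dirichlet integral is homotopic to that of a holomorphic differential \cite[Theorem 1.1]{Sa25} whose norm is at most that integral \cite[Theorem 3.2]{SSh}. Sagman and \v Sari\'c ask whether, for a quasiconformally realizable pair, the boundary maps of a minimizing sequence converge and are uniformly quasisymmetric \cite[\S6.6]{SS}. Theorem \ref{thm:stable} gives convergence, with no quasiconformality assumption. Uniform quasisymmetry can fail (Remark \ref{rem:qs}).

They also point out that positivity of the flat distance between ideal points was unknown for differentials in the Bers space. We prove it in Remark \ref{rem:bers}.

\subsubsection{Overview of the proof of Theorem \ref{thm:main}}
Necessity is proved in \S\ref{sec:nec}. The key step is that, under slow growth, every arc of the ideal boundary receives a positive measure of rays of finite length (Proposition \ref{prop:rays}). It rests on a Koebe arc argument in the spirit of Strebel \cite[Lemma 19.6]{St} and MacLane \cite{Mac}.

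For sufficiency (\S\ref{sec:suff}), we attach a flat surface to \emph{every} filling pair. The idea of collapsing the disk and applying Moore's theorem comes from \cite{SS}. We carry it out with the pseudo-distance of the current $\mu+\nu$ (see \cite{DM} and \cite[\S4]{SS}), after a blow-up of the circle that keeps all collapsed sets convex. We then show that (2) and (3) force the conformal boundary of this surface to be the original circle. Theorem \ref{thm:finite} follows by Poincar\'e recurrence. Uniqueness and Theorem \ref{thm:stable} are proved in \S\ref{sec:unique}.

\begin{remark}
Our flat surface is a form of Guirardel's core \cite{Gu}, and for multicurves it is the Hooper-Thurston-Veech surface (see \cite{MV}). Unmeasured analogues of its construction appear in \cite{BBM,FL}. For meromorphic differentials on surfaces of finite type, a Gardiner-Masur theorem with additional data at the poles is proved in \cite{DGT}. Condition (\ref{eq:slow}) is modeled on the classical area test for parabolicity (see \cite{Gr}), although our flat metrics are usually incomplete.
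\end{remark}

\section{Preliminaries}

\subsection{Quadratic differentials and trajectories}
Let $q\not\equiv0$ be a holomorphic quadratic differential on a Riemann surface $Q$ isomorphic to $\D$ or $\C$, with path metric $d_q$. A \emph{trajectory} will mean a horizontal or vertical trajectory that does not run into a zero; this excludes only countably many. A \emph{ray} is half of a trajectory, and is finite or infinite according to its length. We use two standard consequences of Teichm\"uller's lemma \cite[\S14]{St}.
\begin{enumerate}
\item[(T1)] A trajectory is a properly embedded line whose subarcs minimize length. It meets a straight segment not contained in it at most once.
\item[(T2)] If two horizontal trajectories both meet two vertical ones, the four bound a Euclidean rectangle without zeros.
\end{enumerate}
By (T1), the transverse measures define measures $m_h$ and $m_v$ on the two sets of trajectories. The area $|q|$ is $m_h\times m_v$ restricted to the pairs that meet. We measure a set of rays by the set of oriented trajectories that carry them.

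\begin{lem}\label{lem:crofton}
Let $D(x,y)$ be the $(m_h+m_v)$-measure of the trajectories that separate $x$ from $y$. Then $d_q\le D\le\sqrt2\,d_q$.
\end{lem}
\begin{proof}
The upper bound holds because a path from $x$ to $y$ meets each separating trajectory. For the lower bound, join $x$ to $y$ by a polygonal path $\sigma$, and exhaust $Q$ by compact polygonal disks $P_n\supset\sigma$. With its own path metric, $P_n$ is simply connected and nonpositively curved, hence CAT(0) \cite[Chapter II.5]{BH}. Let $\sigma_n$ be its geodesic from $x$ to $y$.

Almost every trajectory $\ell$ is in general position with respect to $\sigma$ and all the $\sigma_n$ and $\partial P_n$. Each component of $\ell\cap P_n$ is a geodesic crosscut. It meets $\sigma_n$ once if it meets $\sigma$ an odd number of times, and misses $\sigma_n$ otherwise. In particular $\#(\ell\cap\sigma_n)\le\#(\ell\cap\sigma)$. For large $n$, the finite set $\ell\cap\sigma$ lies in a single component. Then $\#(\ell\cap\sigma_n)$ is $1$ if $\ell$ separates $x$ from $y$, and $0$ if not. By dominated convergence,
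$$d_q(x,y)\le\int_{\sigma_n}|\operatorname{Re}\sqrt q|+|\operatorname{Im}\sqrt q|\longrightarrow D(x,y).\qedhere$$
\end{proof}

\begin{lem}\label{lem:point}
Let $Q=\D$ or $\C$, and let $p\in\partial Q\subset\widehat\C$. The finite rays that converge to $p$ form a null set.
\end{lem}
\begin{proof}
It is enough to consider rays of length at most $L$ leaving a compact transversal on one side. These are disjoint. Move $p$ to $0$, and let $\rho=|dz|/(|z|\log(1/|z|))$ for $|z|<1/2$ and $\rho=0$ elsewhere. By Cauchy-Schwarz, the integral over our rays of the squared $\rho$-length is at most $L\cdot\operatorname{area}(\rho)<\infty$. But each ray has infinite $\rho$-length.
\end{proof}

\subsection{Laminations and their flat models}

\begin{lem}\label{lem:fill}
A pair fills if and only if every geodesic of $\D$ is crossed by a set of leaves of positive measure. In particular, the endpoints of any set of leaves of full measure of a filling pair are dense in $S^1$.
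\end{lem}
\begin{proof}
Crossing is an open condition, so we must show that if no leaf crosses $\eta$, then the same holds for a lift of some simple geodesic. We may assume that $\mu+\nu\ne0$ and that $\eta$ is not a leaf. Then $\eta$ lies in a component $C$ of the complement of all leaves, which is convex. Let $\eta'$ be a boundary geodesic of the convex hull of $\overline C\cap S^1$. No leaf crosses $\eta'$. If $\gamma C=C$, then $\gamma\eta'$ bounds the same hull. If $\gamma C\neq C$, then a leaf separates $C$ from $\gamma C$. In neither case does $\gamma\eta'$ cross $\eta'$.
\end{proof}

\begin{defn}
A \emph{model} of $(\mu,\nu)$ is a closed disk $\overline Q$ with the following data: a complex structure and a holomorphic $q\not\equiv0$ on the interior $Q$, an action of $\Gamma$ by homeomorphisms of $\overline Q$ preserving both, and an equivariant continuous monotone map $c:\partial Q\to S^1$ of degree one. We require:
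\begin{enumerate}
\item[(M1)] Almost every trajectory $\ell$ has two endpoints in $\partial Q$, which $c$ sends to the ends of a geodesic $g(\ell)$. Moreover $g_*m_h=\mu$ and $g_*m_v=\nu$.
\item[(M2)] For almost every $y\in Q$, the geodesics of the two trajectories through $y$ cross.
\end{enumerate}
\end{defn}

A realization with boundary map $h$ gives a model with $\overline Q=\overline\D$ and $c=h^{-1}$. We say that a differential on a Riemann surface has \emph{slow growth} if (\ref{eq:slow}) holds with $A(r)$ replaced by the area $V(r)$ of the closed $d_q$-ball of radius $r$ about a point.

\begin{lem}\label{lem:model}
Every model has the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ acts freely and properly discontinuously on $Q$, and $Q/\Gamma$ has area $i(\mu,\nu)$. If $(\mu,\nu)$ has slow growth, so does $q$ on $Q/\Gamma$.
\item[(b)] The exit measure of $E$ is the measure of the finite rays ending in $c^{-1}(E)$.
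\item[(c)] If every open arc of $S^1\setminus\Lambda$ contains an endpoint of a leaf, then $(\mu,\nu)$ fills.
\end{enumerate}
\end{lem}
\begin{proof}
Trajectories with crossing geodesics have linked endpoints, so they meet. By (M2) the converse holds for almost every pair. Let $\kappa(y)\in\D$ be the crossing point in (M2). It follows that the equivariant map $\kappa$ pushes $|q|$ to $\mu\times\nu$.

(a) An automorphism of $Q$ that preserves $q$ and fixes a point has finite order. As $c$ is equivariant and $\Gamma$ is torsion free, the action is free. Choose a ball $U\subset\D$ of positive $\mu\times\nu$-measure that is disjoint from its translates. Then $\kappa^{-1}(U)$ has positive area and is disjoint from its translates. Hence nontrivial elements of $\Gamma$ cannot approach the identity in $\operatorname{Aut}(Q)$, and the action is properly discontinuous. The statement about area follows.

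Suppose a leaf $k$ of $\mu$ strictly separates $\kappa(y_0)$ from $\kappa(y)$. The leaves of $\mu$ through these two points have endpoints in opposite open arcs cut off by $k$. So every horizontal trajectory with geodesic $k$ separates $y_0$ from $y$. The same is true for $\nu$. Thus $\delta(\kappa(y_0),\kappa(y))\le D(y_0,y)\le\sqrt2\,d_q(y_0,y)$ for almost all $y_0$ and $y$. Taking $o=\kappa(y_0)$ gives $V(r)\le A(\sqrt2\,r)$.

(b) For almost every horizontal $\ell$, the vertical trajectories that meet $\ell$ are, up to a null set, those whose geodesics cross $g(\ell)$. They come in the same order along $\ell$ and $g(\ell)$. So a ray of $\ell$ is finite exactly when the corresponding half of $g(\ell)$ has finite $\nu$-measure. Vertical rays are treated in the same way.

(c) Suppose no leaf crosses $\eta$. Then two crossing leaves are different from $\eta$ and lie on the same side of it. By (M2) and Fubini's theorem, almost all trajectories through a given Euclidean rectangle have their geodesics on one side of $\eta$. Since the complement of the zeros is connected, the side is independent of the rectangle. Hence some open arc contains no endpoint of a leaf. But the closure of the set of endpoints is invariant and has at least two points, so it contains $\Lambda$. It contains $S^1\setminus\Lambda$ by hypothesis, a contradiction.
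\end{proof}

\subsubsection{Matching trajectories}\label{sec:match}
Assume only that the horizontal foliation satisfies (M1). The horizontal trajectories with a given oriented geodesic $g$ are ordered from left to right. Almost every horizontal trajectory between two of them also has geodesic $g$. So a trajectory is determined by its \emph{label} $(g,t)$, where $t\in[0,\mu\{g\}]$ is the measure of those with geodesic $g$ on its left.

Labels are distributed according to $\mu$, with each atom spread uniformly over $[0,\mu\{g\}]$. They also determine on which side of one trajectory another lies. Therefore, if two foliations both straighten to $\mu$, their trajectories are \emph{matched}, off null sets, by an equivariant bijection that preserves measure, geodesics, and sides.

\section{The boundary conditions and their necessity}\label{sec:nec}

In this section $q=\varphi\,dz^2\not\equiv0$ is the lift to $\D$ of a holomorphic quadratic differential on $Y=\D/\Gamma'$, and $\Lambda'$ is the limit set of $\Gamma'$. Recall that $\Lambda'$ is either $S^1$ or nowhere dense. The \emph{sector} over an arc $J\subset S^1$ is the union of the radii ending in $J$.

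\subsection{The flat metric near the circle}

\begin{lem}\label{lem:radii}
Suppose $q$ has slow growth on $Y$, and let $J\subset S^1\setminus\Lambda'$ be a compact arc. Then $d_q$-bounded subsets of the sector over $J$ have finite area, and almost every radius ending in $J$ has finite $q$-length.
\end{lem}
\begin{proof}
The sector maps to $Y$ with bounded multiplicity, and slow growth forces $V$ to be finite. This gives the first claim.

Put $a_k=4^k/(1+V(2^{k+1}))$ and $s_k=a_0+\dots+a_k$. Slow growth gives $\sum a_k=\infty$. By the Abel-Dini theorem, $\sum a_k/s_k=\infty$ and $\sum a_k/s_k^2<\infty$. Let $\rho=1$ on $[0,1)$ and $\rho=2^{-k}a_k/s_k$ on $[2^k,2^{k+1})$. The metric $\rho(d_q(y_0,\cdot))|q|^{1/2}$ on $Y$ has area at most $V(1)+\sum a_k/s_k^2$. By Cauchy-Schwarz, almost every radius ending in $J$ has finite length in this metric. Since $\int_0^\infty\rho=\infty$, such a radius stays in a $d_q$-ball of $Y$. There $\rho$ is bounded below, so its $q$-length is finite.
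\end{proof}

We will use the following observation twice.
\begin{enumerate}
\item[(K)] Let $\sigma_n$ be arcs that eventually leave every compact subset of $\D$ and have Euclidean diameters bounded below. After passing to a subsequence, there is an open arc $J\subset S^1$ such that each $\sigma_n$ has a subarc crossing the sector over $J$ from side to side. Every path that ends at a point of $J$ then meets $\sigma_n$ for all large $n$.
\end{enumerate}

\begin{prop}\label{prop:koebe}
Suppose the endpoints of radii of finite $q$-length are dense in $S^1\setminus\Lambda'$. Then the identity from $(\D,d_q)$ to the Euclidean disk is uniformly continuous.
\end{prop}
\begin{proof}
If not, there are simple Euclidean polygonal arcs $\sigma_n$ with diameters bounded below and $q$-lengths $\epsilon_n\to0$. They leave every compact set, so (K) provides an arc $J$.

Suppose $\Lambda'=S^1$. Some axis of $\Gamma'$ ends in $J$, and so meets $\sigma_n$ for large $n$. After translating along it, we have arcs of hyperbolic diameter at least $1$ that meet a fixed compact set. Their $q$-lengths are bounded below, a contradiction.

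Otherwise we may shrink $J$ so that the two sides of its sector $W$ have total $q$-length $L<\infty$. A subarc of $\sigma_n$ cuts off from $W$ a Jordan domain $W_n$ with vertex $0$. Fix an interior point $z_0$ of $W$ with $\varphi(z_0)\ne0$. For large $n$, let $\psi_n:\D\to W_n$ be conformal with $\psi_n(0)=z_0$, and let $E_n\subset S^1$ correspond to the subarc. By monotonicity of harmonic measure, $|E_n|$ is bounded below.

Set $u_n=|\varphi\circ\psi_n|^{1/2}|\psi_n'|$. Since $\partial W_n$ is rectifiable, $\psi_n'\in H^1$. We get $\int_{E_n}u_n\le\epsilon_n$ and $\int_{S^1\setminus E_n}u_n\le L$, and $\log u_n(0)$ is at most the mean of $\log u_n$ on $S^1$. Use $\log u_n\le\log\epsilon_n+u_n/\epsilon_n$ on $E_n$ and $\log u_n\le u_n$ elsewhere. This gives
$$2\pi\log u_n(0)\le|E_n|\log\epsilon_n+1+L\longrightarrow-\infty .$$
But $u_n(0)\ge|\varphi(z_0)|^{1/2}\operatorname{dist}(z_0,\partial W_n)$ is bounded below.
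\end{proof}

\begin{remark}\label{rem:bers}
The conclusion also holds whenever $|\varphi(z)|\le C(1-|z|)^{-N}$ for an integer $N$, and in particular on the Bers space. Indeed, let $\xi_1,\xi_2$ be the ends of $J$, and run the last argument with $(z-\xi_1)^N(z-\xi_2)^N\varphi$. This function is bounded on the sides of $W$, and the lengths of the $\sigma_n$ still tend to zero. So distinct points of $S^1$ have positive $q$-distance for all such $q$.
\end{remark}

\subsection{Finite rays}

\begin{prop}\label{prop:rays}
If $q$ has slow growth on $Y$, then every open arc of $S^1\setminus\Lambda'$ contains the endpoints of a set of finite rays of positive measure.
\end{prop}
\begin{proof}
By Lemma \ref{lem:radii} and Proposition \ref{prop:koebe}, each finite ray converges to a point of $S^1$. Suppose that those ending in a compact arc $J\subset S^1\setminus\Lambda'$ form a null set. Choose $M$ and a strictly monotone sequence $\xi_1,\xi_2,\dots$ in $J$ whose radii have $q$-length at most $M$. Let $W_j$ be the open sector between the radii to $\xi_j$ and $\xi_{j+1}$. We will find a set of area $1$ in each $W_j$ within distance $3M+4$ of $0$. This contradicts Lemma \ref{lem:radii}.

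By Proposition \ref{prop:koebe} and Lemma \ref{lem:crofton}, there is $\epsilon>0$ such that $D(x,y)\ge\epsilon$ when $x$ and $y$ lie on the two radii and close to $S^1$. Choose them so that the tails of the radii beyond $x$ and $y$ have total length less than $\epsilon/2$. The trajectories that meet the tails have measure less than $\epsilon$. So a positive measure of trajectories separate $x$ from $y$ and miss the tails. Almost all of these avoid $0$ and cross the two radii transversally, an odd number of times in total. Each therefore contains a ray that starts on one of the radii and stays in $W_j$. By assumption, we can choose such a ray of infinite length.

Let $\tau$ be the part of this ray between arclengths $2M+2$ and $2M+3$. By (T1), its points are at distance between $M+2$ and $3M+3$ from $0$. A perpendicular segment of length at most $1$ from $\tau$ cannot reach the radii, so it stays in $W_j$. In particular, a perpendicular ray of length at most $1$ would end in $J$. Hence almost every point of $\tau$ starts a perpendicular unit segment on the left of $\tau$. These segments are disjoint by (T1), and they sweep out area $1$.
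\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Regard a realization as a model. Its boundary map conjugates $\Gamma$ to $\Gamma'$, and so takes $\Lambda$ to $\Lambda'$. By Lemma \ref{lem:model}(a), $q$ has area $i(\mu,\nu)$ and slow growth. Through Lemma \ref{lem:model}(b), Lemma \ref{lem:point} gives (2) and Proposition \ref{prop:rays} gives (3). Then Lemma \ref{lem:model}(c) gives (1).
\end{proof}

\section{Sufficiency of the boundary conditions}\label{sec:suff}

For $\gamma\in\Gamma\setminus\{1\}$, let $\gamma^+$ and $\gamma^-$ be its attracting and repelling fixed points, which coincide if $\gamma$ is parabolic. The next three subsections prove the following result, which needs no growth condition.

\begin{thm}\label{thm:model}
Every filling pair has a model with this property: for each $\gamma\ne1$, there is a path $\sigma$ in $Q$ from a point $y$ to $\gamma y$ such that, as $n\to+\infty$, the paths $\gamma^n\sigma$ accumulate only on $c^{-1}(\gamma^+)$.
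\end{thm}

\subsection{Blowing up the circle}
By Lemma \ref{lem:fill}, $\mu$ and $\nu$ have no common leaf. Let $\Omega$ be the set of triples $\omega=(a,b,t)$, where $(a,b)$ is an oriented leaf and $t\in[0,1]$. Give it the measure $(\mu+\nu)\times dt$, and put $\bar\omega=(b,a,1-t)$. Let $\Omega_p$ consist of the triples with $b=p$. Order it by declaring $(a,p,t)<(a',p,t')$ if $p,a',a$ are distinct and in counterclockwise order, or if $a=a'$ and $t<t'$.

Only countably many $\Omega_p$ have positive measure. Replace each such $p$ by an arc, as in Denjoy's construction. We obtain a circle $\hat S$ and a monotone map $c:\hat S\to S^1$. Write $I_p=c^{-1}(p)$. We define $e:\Omega\to\hat S$ with $e(\Omega_p)\subset I_p$. If $I_p$ is an arc, identify it counterclockwise with $[0,1]$, and let $e|_{\Omega_p}$ be the distribution function of a probability measure equivalent to the given one. That measure has no atoms, so $e$ pushes it to Lebesgue measure.

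Regard $\hat S$ as the boundary of a round closed disk $B$. Let $\hat g(\omega)$ be the straight chord from $e(\bar\omega)$ to $e(\omega)$. Pushing the measure forward by $\hat g$, and identifying $\omega$ with $\bar\omega$, gives measures $\hat\mu,\hat\nu$ on chords with $c_*\hat\mu=\mu$ and $c_*\hat\nu=\nu$. They need not be locally finite, but they have four useful properties.

\begin{enumerate}
\item[(B1)] \emph{Two chords $\hat g(\omega),\hat g(\omega')$ cross exactly when their leaves do.} This is clear if the leaves have no common endpoint. Otherwise we may assume $\omega<\omega'$ in some $\Omega_p$. Then $e(\omega),e(\omega'),e(\bar\omega'),e(\bar\omega)$ are in weak counterclockwise order. In particular, the supports of $\hat\mu$ and $\hat\nu$ are laminations.
\item[(B2)] \emph{The chords through any one point of $B$ form a null set.} On $\hat S$ this holds by construction. An interior point lies on at most one chord of each support.
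\item[(B3)] \emph{Every chord is crossed by a set of positive measure.} If its ends lie in different sets $I_p$, use Lemma \ref{lem:fill}. If both lie in $I_p$, use the chords that end between them.
\item[(B4)] \emph{The action of $\Gamma$ lifts to $\hat S$ and preserves $\hat\mu$ and $\hat\nu$.} Indeed, $\gamma:\Omega_p\to\Omega_{\gamma p}$ preserves order and null sets. So there is a unique increasing homeomorphism $\gamma:I_p\to I_{\gamma p}$ with $\gamma e=e\gamma$.
\end{enumerate}

Call $\hat g(\omega)$ \emph{generic} if it is a limit, from both sides, of leaves of its own lamination. There are no isolated leaves, by (B2). A leaf that is a limit from one side only bounds a complementary region, and there are countably many of those. So almost every chord is generic.

\subsection{The partition and its flat structure}
For $x,y\in B$, let $d_\mu(x,y)\in[0,\infty]$ be the $\hat\mu$-measure of the chords that strictly separate $x$ from $y$. Define $d_\nu$ in the same way, and put $d=d_\mu+d_\nu$. By (B2) these satisfy the triangle inequality, and by Fatou's lemma they are lower semicontinuous. Hence $d=0$ is a closed equivalence relation on $B$. Its classes are compact and convex. By (B3), each class contains at most one point of $\hat S$.

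Moore's theorem \cite{Mo} states that if a closed equivalence relation on the sphere has more than one class, and all classes are non-separating continua, then the quotient is a sphere. We apply it with the points outside $B$ as singletons. Call the quotient map $\pi$. It embeds $\hat S$ as a Jordan curve, and the image of the exterior of $B$ is one complementary component. By the Schoenflies theorem, $\overline Q=\pi(B)$ is a closed disk with boundary $\hat S$. Its interior $Q$ consists of the classes that miss $\hat S$.

\begin{lem}\label{lem:hull}
The map $\pi$ sends the convex hull of $I_p$ into $I_p$. If $K\in Q$, then the chords that meet a small neighborhood of $K$ in $B$ have finite measure.
\end{lem}
\begin{proof}
Let $x$ lie in the hull of an arc $I_p$. Chords with no end in $I_p$ miss the hull. For $\omega\in\Omega_p$, let $L(\omega)$ be the hull of the counterclockwise arc from $e(\bar\omega)$ to $e(\omega)$. It increases with $\omega$. Put $\xi=\inf\{e(\omega):x\in L(\omega)\}$, where $\inf\emptyset$ is the last point of $I_p$. Both $x$ and $\xi$ lie in $L(\omega)$ if $e(\omega)>\xi$, and neither does if $e(\omega)<\xi$. So $d(x,\xi)=0$.

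It follows that every chord that meets $K$ has ends with distinct images under $c$. By compactness, this remains true for the chords that meet a small closed neighborhood of $K$. These project to a compact set of geodesics, which has finite measure.
\end{proof}

\begin{lem}\label{lem:flat}
There is a complex structure on $Q$ and a holomorphic quadratic differential $q$ such that $d_\mu$ and $d_\nu$ are the vertical and horizontal distances in small natural charts. The generic chords project to trajectories with the same endpoints, and they account for all but countably many trajectories. Under this correspondence, $m_h=\hat\mu$ and $m_v=\hat\nu$.
\end{lem}
\begin{proof}
Fix $K\in Q$ and $x\in K$. Let $F_\mu=\{y:d_\mu(x,y)=0\}$, and define $F_\nu$ similarly, so that $K=F_\mu\cap F_\nu$. The set $F_\mu$ is either a leaf that is a limit from both sides, or the closure of a complementary region. Hence $B\setminus F_\mu$ is a disjoint union of \emph{caps}. Here a cap is a component of the complement of a chord in $B$, and these caps are bounded by leaves. The same holds for $F_\nu$. Two caps meet exactly when their open arcs on $\hat S$ meet.

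Since $K$ misses $\hat S$, the arcs of the two families of caps cover $\hat S$. Take a minimal finite subcover. It has more than two members, since otherwise the caps would cover $B$. In a minimal cover, exactly the cyclically consecutive arcs meet. So the caps alternate between the two families. Call them $H_1,\dots,H_{2k}$, where $k\ge2$ and the odd indices belong to $\mu$.

We claim that a small convex neighborhood $N$ of $K$ has two properties. First, $N$ meets no other cap of either family. Indeed, the arc of any other $\mu$-cap lies in one of the $k$ closed arcs between the odd caps. The hull of that arc is a compact subset of an even cap, so it misses $K$. The same applies to $\nu$.

Second, for odd $i$, the $\hat\mu$-leaves in $\overline{H_i}$ that meet $N$ cut off nested subcaps of $H_i$, and likewise for $\hat\nu$ and even $i$. Indeed, as $N$ shrinks, such leaves can accumulate only on a leaf in $\overline{H_i}$ that meets $K$, which must be the chord bounding $H_i$. So all their subcaps contain the midpoint of the arc of $H_i$.

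Define $u_i$ on $N$ to be zero outside $H_i$. On $H_i$, let it be $d_\mu(x,\cdot)$ for odd $i$ and $d_\nu(x,\cdot)$ for even $i$. By the two properties, for $y,z\in N$,
\begin{equation}\label{eq:chart}
d_\mu(y,z)=\sum_{i\ \mathrm{odd}}|u_i(y)-u_i(z)|,\qquad d_\nu(y,z)=\sum_{i\ \mathrm{even}}|u_i(y)-u_i(z)|.
\end{equation}
The map $u=(u_i)$ is continuous, by (B2) and Lemma \ref{lem:hull}. It takes values in the union $C_k\subset\mathbb R^{2k}$ of the $2k$ quadrants spanned by consecutive positive axes. This union is the plane with the flat structure of $z^{k-2}dz^2$. The classes contained in $N$ form an open neighborhood of $K$ in $Q$. By (\ref{eq:chart}), $u$ induces a continuous injection of this neighborhood into $C_k$. By invariance of domain, it is a chart.

Orient the charts so that $\hat S$ is the positive boundary of $Q$. Away from the vertices of the cones, (\ref{eq:chart}) shows that the transition maps have the form $w\mapsto\pm w+\mathrm{const}$. They are holomorphic at the vertices by continuity. This defines the complex structure and $q$.

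Let $g$ be a generic chord of $\hat\mu$. It is an entire class of the relation $d_\mu=0$. The fibers of $\pi|_g$ are intervals, so $\pi(g)$ is a crosscut of $\overline Q$ with the same endpoints as $g$. At its interior points $k=2$, and $\pi(g)$ is the horizontal axis of the chart. So it is a trajectory. Only countably many classes of $d_\mu=0$ are closures of complementary regions, and each meets a small natural chart in at most one horizontal line. Every other class is a leaf that is a limit from both sides.

To see that such a leaf $g$ is generic, note that the chords $\hat g(\omega)$ converge to it from both sides. Its ends lie in different sets $I_a,I_b$, because no $\hat g(\omega)$ has both ends in one $I_p$. So $(a,b)$ is a leaf of $\mu$. If $\hat g(a,b,t)\ne g$ for all $t$, then, by continuity in $t$, these chords all lie on one side of $g$ and stay away from it. A chord $\hat g(\omega)$ between them and $g$ would again have its ends in $I_a$ and $I_b$, which is absurd.

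Finally, the two sides of a generic chord project to the two sides of its trajectory. So the trajectories crossing a short vertical arc from $y$ to $z$ correspond to chords of total measure $d_\mu(y,z)$, which is the length of the arc. Thus $m_h=\hat\mu$. The vertical case is identical.
\end{proof}

This proves (M1). If the trajectories of two generic chords $g,g'$ meet at $K$, then $K\subset g\cap g'$. With (B1), this proves (M2).

\subsection{The group action}
\begin{proof}[Proof of Theorem \ref{thm:model}]
We extend $\gamma\in\Gamma$ from $\hat S$ to $\overline Q$. Given $x\in B$ and a leaf $g$ of $\hat\mu$ or $\hat\nu$ that misses $x$, let $H_g$ be the closed cap bounded by $g$ that contains $x$. Let $\gamma H_g$ be the closed cap over the image arc. Any two of the $\gamma H_g$ have overlapping arcs. Among any three, two are bounded by leaves of the same lamination, so they are nested or they cover $B$. In either case the three have a common point; in the second case this is because the third cap is connected. By Helly's theorem, all the $\gamma H_g$ have a common point $x'$.

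By (B2), for almost every $g$ the point $x'$ lies strictly on the side of $\gamma g$ corresponding to the side of $g$ that contains $x$. This property characterizes $\pi(x')$. So $\gamma\pi(x)=\pi(x')$ defines an action on $\overline Q$. It extends the action on $\hat S$ and preserves $d_\mu$ and $d_\nu$. The conditions $x'\in\gamma H_g$ pass to limits of pairs $(x,x')$, so the action is by homeomorphisms. These preserve orientation, and hence preserve the complex structure and $q$. They send $\pi(g)$ to $\pi(\gamma g)$ for generic $g$. We have a model.

Let $\gamma\ne1$. Choose a point $y$ on two generic trajectories, and join it to $\gamma y$ by a path $\sigma$ made of finitely many arcs of generic trajectories. Each vertex of $\sigma$ comes from a crossing pair of leaves, and one of the two does not end at $\gamma^-$. Both ends of that leaf tend to $\gamma^+$ under $\gamma^n$. So the crossing point of the image chords approaches the hull of $I_{\gamma^+}$. By convexity, so do the segments that join consecutive crossing points. These segments project onto $\gamma^n\sigma$, and Lemma \ref{lem:hull} completes the proof.
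\end{proof}

\subsection{Realization for pairs of slow growth}
\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Take the model of Theorem \ref{thm:model}. We first check that $Q$ is not isomorphic to $\C$. If $\Lambda=S^1$, then $\Gamma$ is nonabelian and cannot act freely on $\C$ by automorphisms. If $\Lambda\neq S^1$, then (3) gives a positive measure of finite rays. In $\C$ these would all tend to $\infty$, contrary to Lemma \ref{lem:point}.

So there is a conformal map $\phi:Q\to\D$. By Lemma \ref{lem:model}(a), it conjugates $\Gamma$ to a torsion free Fuchsian group $\Gamma'$, and $q$ has slow growth on $Y=\D/\Gamma'$.

\medskip\noindent\textbf{Step 1. For each $p\in S^1$, $\phi(y)$ has a limit $h(p)$ as $y\to I_p$.}
Choose a neighborhood basis $N_n$ of $I_p$ in $\overline Q$ with $N_n\cap Q$ connected. If there is no limit, the sets $\phi(N_n\cap Q)$ contain arcs to which (K) applies. We obtain an open arc $J$ such that the preimage of any path ending in $J$ accumulates on $I_p$.

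If $\Lambda'\ne S^1$, Proposition \ref{prop:rays} gives a positive measure of finite rays whose images end in $J$. In $\overline Q$, almost all of them end in $I_p$. This contradicts (2).

If $\Lambda'=S^1$, then $J$ contains infinitely many attracting fixed points of hyperbolic elements $\phi\gamma\phi^{-1}$. For each such $\gamma$, take $\sigma$ as in Theorem \ref{thm:model}. The image of the path $\bigcup_{n\ge0}\gamma^n\sigma$ ends in $J$, so $\gamma^+=p$. But the stabilizer of $p$ is cyclic, and it accounts for at most two fixed points in $J$. This is again a contradiction.

\medskip\noindent\textbf{Step 2. The map $h$ is a homeomorphism.}
By Step 1, $\phi$ extends to a continuous surjection $\overline Q\to\overline\D$ that equals $h\circ c$ on $\hat S$. So $h$ is continuous, surjective, and equivariant. The fiber over $\zeta\in S^1$ is the intersection of the nested continua $\overline{\phi^{-1}(\D\cap\{|z-\zeta|<1/n\})}$, so it is connected. Hence, if $h$ is not injective, it is constant on an open arc $J$.

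If $\Lambda\ne S^1$, then (3) gives a positive measure of finite rays whose images end at the single point $h(J)$. This contradicts Lemma \ref{lem:point}. If $\Lambda=S^1$, the translates of $J$ cover $S^1$. Then $h$ is constant, which is absurd.

\medskip
Thus $h$ is an orientation preserving homeomorphism that conjugates $\Gamma$ to $\Gamma'$. Douady and Earle \cite{DE} extend each circle homeomorphism to a homeomorphism of $\overline\D$, compatibly with composition by M\"obius maps on either side. The extension of $h$ descends to a marking $f:X\to Y$. Conditions (M1) and (M2) become (R1) and (R2).
\end{proof}

\subsection{Realization with finite area}
The first part of the next lemma is a variant of \cite[Lemma 2.6]{SS}.

\begin{lem}\label{lem:recur}
Suppose we have a model with $Q/\Gamma$ of finite area, or a marking and an integrable differential satisfying (R1). For each $p\in S^1$, almost every infinite ray ending in $c^{-1}(p)$ has an axis as its geodesic. Moreover, almost every infinite ray ends in $c^{-1}(\Lambda)$.
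\end{lem}
\begin{proof}
We treat horizontal rays. Consider the unit horizontal vectors on $Q/\Gamma$ whose forward ray is infinite. They form a set of finite measure, which the time-one flow maps injectively into itself, preserving measure. Let $E$ be a relatively compact set of such vectors on $Q$. By Poincar\'e recurrence and (T1), the forward orbit of almost every $v\in E$ meets $\gamma E$ for infinitely many $\gamma\in\Gamma$.

If the first claim fails, we can choose $E$ of positive measure with its geodesics in a compact set $\mathcal K$ of non-axes oriented toward $p$. Then $\gamma p=p$ and $\gamma\mathcal K\cap\mathcal K\ne\emptyset$ for infinitely many $\gamma$. But the stabilizer of $p$, which is trivial or cyclic, acts properly discontinuously on the non-axes ending at $p$.

If the second claim fails, we can choose $E$ with its forward endpoints over a compact arc $J\subset S^1\setminus\Lambda$. Then $\gamma J\cap J\ne\emptyset$ for infinitely many $\gamma$, which is also impossible.
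\end{proof}

\begin{lem}\label{lem:R2}
Assume (R1). If $q$ is integrable, then there are no fans. If there are no fans, then (R2) holds.
\end{lem}
\begin{proof}
The first claim follows from Lemmas \ref{lem:point} and \ref{lem:recur}. For the second, the two trajectories through a point $y$ cross exactly once, so their geodesics either cross or share an endpoint. Since there are no fans, Fubini's theorem shows that for almost every $y$ of the second kind both geodesics are axes. Axes with a common endpoint coincide. Let $\gamma\ne1$ translate along this axis. It preserves labels (\S\ref{sec:match}), so it preserves both trajectories. They then meet at $y$ and at $\gamma y$, contrary to (T1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose there is an integrable realization. Lemma \ref{lem:R2} shows that there are no fans, and Lemma \ref{lem:model}(a) gives $i(\mu,\nu)=\|q\|<\infty$. So the pair has slow growth, and it fills by Theorem \ref{thm:main}.

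Conversely, assume the three conditions. Finite leaves are not axes, so the absence of fans gives (2). The model of Theorem \ref{thm:model} has quotient of finite area. By Lemma \ref{lem:fill}, a positive measure of its rays end over any given open arc of $S^1\setminus\Lambda$. By Lemma \ref{lem:recur}, almost all of these are finite, which gives (3). Theorem \ref{thm:main} now provides a realization of area $i(\mu,\nu)$. Uniqueness is proved next.
\end{proof}

\section{Uniqueness and minimizing sequences}\label{sec:unique}

\subsection{Uniqueness}
The map in the following proof is the one sketched for the disk in \cite[\S6.1]{SS}.

\begin{thm}\label{thm:unique}
Let $Q$ and $Q'$ be models of the same pair, both isomorphic to $\D$. There is a biholomorphism $F:Q\to Q'$ that takes $q$ to $q'$ and almost every oriented trajectory to its match. In particular, any two realizations of a filling pair are isomorphic.
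\end{thm}
\begin{proof}
By (M2), for almost every $y$ the matches of the two trajectories through $y$ have linked endpoints. Let $F(y)$ be their common point. By Fubini's theorem, each point where $q\ne0$ is interior to a Euclidean rectangle $R$ at whose corners $F$ is defined. By (T2), the matches of its sides bound a Euclidean rectangle $R'$.

The trajectories through the interior of a rectangle are those that separate the trajectories of two opposite sides. Matching preserves sides and measure. So $F$ agrees almost everywhere on $R$ with an isometry onto $R'$ that preserves both foliations. The isometry preserves orientation, because the sign of a crossing is determined by the cyclic order of the four endpoints.

Hence $F$ agrees almost everywhere with a map that is holomorphic off the zeros and satisfies $F^*q'=q$. Being bounded, it extends across the zeros. Exchanging $Q$ and $Q'$ produces its inverse.

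For realizations with boundary maps $h$ and $h'$, the map $F$ is M\"obius, and $F\circ h=h'$ at the endpoints of almost every leaf. If the pair fills, these points are dense by Lemma \ref{lem:fill}. So $F\circ h=h'$, and $F$ descends to the required isomorphism.
\end{proof}

Theorems \ref{thm:finite} and \ref{thm:main} are now proved.

\subsection{Examples}\label{sec:examples}
Let $\Gamma$ be trivial and $\overline Q=[0,1]^2$. Let $c:\partial Q\to S^1$ collapse the left side to a point and be injective elsewhere.

First take $q=dz^2$. This is a model of a pair with $i(\mu,\nu)=1$, and the pair fills by Lemma \ref{lem:model}(c). The lamination $\mu$ is a fan. So the condition on fans in Theorem \ref{thm:finite} does not follow from the other two.

Next, Runge's theorem gives a holomorphic $\varphi\not\equiv0$ on the right half-plane whose maximum modulus on $\{1/n\}\times[0,1]$ tends to zero. Take $q=\varphi\,dz^2$ on $Q$. By Fatou's lemma, almost every trajectory misses infinitely many of these segments, and so stays away from the left side. By (T1) in the half-plane, it has finite length and two distinct endpoints on the other three sides. For the same reason, two such trajectories that cross have four distinct, linked endpoints. The straightened measures are Radon, since $\varphi$ is bounded on each compact subarc of the three sides that misses the left side.

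So we have a model. Its exit measure has no atoms and is positive on every arc, and the pair fills by Lemma \ref{lem:model}(c). Thus (1), (2), and (3) hold. Suppose there were a realization, with boundary map $h$. Theorem \ref{thm:unique} would give a conformal map $Q\to\D$ whose boundary homeomorphism agrees with $h\circ c$ on a dense subset of the three sides. It would then identify the two left corners, which is impossible. Hence sufficiency in Theorem \ref{thm:main} fails without a growth condition.

Necessity fails too. Lift a filling pair of multicurves from a closed surface, and regard it as a pair on $X=\D$. It is realizable, but its exit measure is zero.

\subsection{Minimizing sequences}
The first inequality below is a form of Minsky's inequality \cite{Mi,SSh}. The proof consists in keeping track of its defect.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We may assume that $X=Y$ and that $h$ is the identity. We write $|E|$ for $q$-area, and we drop the index $n$ in Step 1.

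\medskip\noindent\textbf{Step 1. Estimates for one surface.}
On $\tilde Z=\D$, put $\alpha=\operatorname{Im}\sqrt{q_1}$ and $\beta=\operatorname{Im}\sqrt{q_2}$. Norms and the area element $dA$ are Euclidean, and $\mathcal J\,dA=|\alpha\wedge\beta|$. For almost every $w\in\tilde Y$, the two trajectories through $w$ are matched with horizontal trajectories of $q_1$ and $q_2$. These have linked endpoints, so they meet in $N(w)\ge1$ points. By Sard's theorem and the area formula, the crossings are almost always transverse, and $\int_YN|q|\le\int_Z\mathcal J\,dA$. Therefore
\begin{equation}\label{eq:defect}
\epsilon:=\|q_1\|+\|q_2\|-2\|q\|\ge\int_Z(|\alpha|^2+|\beta|^2-2\mathcal J)\,dA+2\int_Y(N-1)|q|.
\end{equation}
The first integrand equals $\min_\pm|\sqrt{q_1}\pm i\sqrt{q_2}|^2$. So $\epsilon\ge0$, which is the first assertion.

Let $G$ be the invariant set of $w$ with a single transverse crossing, and let $F(w)$ be that crossing. Set $F=0$ off $G$. On $G$, the map $F$ is injective and equivariant. It preserves order along trajectories, and it takes $|q|$ to $\mathcal J\,dA$. By (\ref{eq:defect}),
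\begin{equation}\label{eq:bad}
|Y\setminus G|\le\epsilon/2,\qquad\int_{Z\setminus F(G)}(|\alpha|^2+|\beta|^2)\,dA\le2\epsilon .
\end{equation}

Let $x+iy$ be a natural parameter near $w\in G$. Let $a,b\in\C$ be the vectors at $F(w)$ that are tangent to the two matched trajectories, point in the directions matching $+x$ and $+y$, and satisfy $|\beta(a)|=|\alpha(b)|=1$. They are positively oriented, since the boundary map preserves cyclic order. Hence
$$|a|=|\alpha|/\mathcal J,\qquad|b|=|\beta|/\mathcal J,\qquad|b-ia|^2=(|\alpha|^2+|\beta|^2-2\mathcal J)/\mathcal J^2 .$$
If $E\subset G$ embeds in $Y$, then Cauchy-Schwarz and (\ref{eq:defect}) give
\begin{equation}\label{eq:ab}
\int_E|a||q|,\ \int_E|b||q|\le\sqrt{\operatorname{area}(F(E))\,(2|E|+\epsilon)},\qquad\int_E|b-ia||q|\le\sqrt{\pi\epsilon}.
\end{equation}

Now let $T$ be a measurable union of horizontal arcs $\tau$, lying on different trajectories, and suppose $T$ embeds in $Y$. Let $\lambda(\tau)$ be the smallest subarc of the matched trajectory that contains $F(\tau\cap G)$. If $\tau$ is a ray that meets $G$, extend $\lambda(\tau)$ to the corresponding end. Since $F$ preserves order, $\lambda(\tau)\cap F(G)=F(\tau\cap G)$, and the union of the $\lambda(\tau)$ embeds in $Z$. Integrating Euclidean length against the transverse measure amounts to integrating $|\alpha|\,dA$. So (\ref{eq:bad}) gives
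\begin{equation}\label{eq:gaps}
\int\operatorname{length}\big(\lambda(\tau)\setminus F(G)\big)\,dm_h\le\sqrt{2\pi\epsilon}.
\end{equation}
The same holds for vertical arcs.

\medskip\noindent\textbf{Step 2. A holomorphic limit.}
Suppose $\epsilon_n\to0$. It suffices to show that every subsequence has a further one along which $h_n\to\mathrm{id}$, after post-composition with suitable M\"obius maps. So we pass to subsequences freely, and we assume $\sum\epsilon_n<\infty$. Then almost every $w$ lies in $G_n$ for all large $n$.

Let $R\subset\tilde Y$ be a closed Euclidean rectangle that embeds in $Y$. On each horizontal segment $\tau$ of $R$, extend $F_n|_{\tau\cap G_n}$ monotonically to a map into the closure of $\lambda(\tau)$, or by zero if $\tau$ misses $G_n$. Call the result $F_n^h$, and define $F_n^v$ from vertical segments. Both are bounded by $1$ and agree with $F_n$ on $G_n$. By (\ref{eq:gaps}), the distributions
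$$\partial_xF_n^h-a_n1_{G_n}\qquad\text{and}\qquad\partial_yF_n^v-b_n1_{G_n}$$
are measures of mass at most $\sqrt{2\pi\epsilon_n}$.

By (\ref{eq:bad}) and (\ref{eq:ab}), a horizontal or vertical translation by $t$ therefore changes $F_n$ by $O(|t|+\epsilon_n)$ in $L^1$. The Kolmogorov-Riesz theorem and a diagonal argument give a subsequence with $F_n\to F$ almost everywhere on $\tilde Y$. On $R$ we have $a_n1_{G_n}\to\partial_xF$ and $b_n1_{G_n}\to\partial_yF$ as distributions, so $\partial_yF=i\partial_xF$ by (\ref{eq:ab}). The zeros of $q$ are removable. Thus $F:\D\to\overline\D$ is holomorphic.

We also need to control $F$ at the ideal boundary. The finite rays ending in $S^1\setminus\Lambda$ can be divided into countably many families $\mathcal R$ of the following kind. The rays of $\mathcal R$ leave one compact transversal on one side, and their final segments of some fixed length $s_0$ lie in a set that embeds in $Y$. Let $m$ be the measure of $\mathcal R$. For $s<s_0$, let $T_s$ be the union of the final segments of length $s$, so that $|T_s|=sm$.

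Write $p(w)$ for the endpoint of the segment $\tau$ through $w$. If $w\in G_n$, then $|F_n(w)-h_n(p(w))|\le\operatorname{length}\lambda(\tau)$. So (\ref{eq:ab}) and (\ref{eq:gaps}) give
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\frac1s\int_{T_s}|F(w)-h_n(p(w))|\,|q|\le\sqrt{2\pi sm}.
\end{equation}
This step is valid for any normalization of the $h_n$.

\medskip\noindent\textbf{Step 3. The limit can be made nonconstant.}
Fix a rectangle $R$ as above, and normalize so that $\int_RF_n|q|=0$. This is possible because the map
$$\zeta\mapsto\int_{R\cap G_n}\frac{F_n+\zeta}{1+\bar\zeta F_n}\,|q|$$
is continuous on $\overline\D$ and is a positive multiple of $\zeta$ on $S^1$, so it has a zero in $\D$. If $F$ is constant, it now vanishes.

Suppose $F=0$. If $\Lambda\ne S^1$, Proposition \ref{prop:rays} provides a family $\mathcal R$ with $m>0$. Then (\ref{eq:tail}) reads $m\le\sqrt{2\pi sm}$, which fails for small $s$. If $\Lambda=S^1$, put $\gamma_n=h_n\gamma h_n^{-1}$ for $\gamma\in\Gamma$. From $\gamma_nF_n(w)=F_n(\gamma w)$ we get $\gamma_n(0)\to0$ for every $\gamma$. By the Margulis lemma, two elements of a torsion free Fuchsian group commute if both move one point by less than a universal constant. So $\Gamma$ is abelian, a contradiction. Hence $F$ is a nonconstant map $\D\to\D$.

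\medskip\noindent\textbf{Step 4. The limit is M\"obius.}
Let $K\subset\D$ be a compact neighborhood of $F(R)$, and put $E_n=R\cap G_n\cap F_n^{-1}(K)$. Then $|R\setminus E_n|\to0$. Since $a_n1_{G_n}\to\partial_xF\not\equiv0$, (\ref{eq:ab}) shows that the Euclidean area of $F_n(E_n)\subset K$ is bounded below. The translates of this set under the deck group of $Z_n$ are disjoint. Comparing hyperbolic areas, we see that each compact subset of $\D$ maps to $Z_n$ with multiplicity bounded independently of $n$.

So the lifts of $q_{1,n}$ and $q_{2,n}$ are bounded in $L^1_{\mathrm{loc}}$, and we may assume that they converge locally uniformly. By (\ref{eq:defect}), the limits are $r$ and $-r$ for some $r$. We have $r\not\equiv0$, because $\int_K\mathcal J_n\,dA\ge|E_n|$.

Near a point where $r\ne0$, the coordinates $\zeta_n=\int\beta_n+i\int\alpha_n$, with suitable signs, converge smoothly to a natural parameter of $r$. By (\ref{eq:bad}), the complement of $F_n(G_n)$ has area tending to zero there. So for large $n$, a fixed neighborhood of the point lies in a $\zeta_n$-rectangle with all four corners in $F_n(G_n)$. By (T2), the matches of its sides bound a Euclidean rectangle in $\tilde Y$.

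As in the proof of Theorem \ref{thm:unique}, it follows that $F_n^{-1}=\Phi_n\circ\zeta_n$ on the part of this neighborhood in $F_n(G_n)$, where $\Phi_n$ is holomorphic with values in $\D$. By Montel's theorem and a diagonal argument, we may assume that the maps $\Phi_n\circ\zeta_n$ converge locally uniformly. Their limits agree on overlaps and extend across the zeros of $r$. They define a holomorphic map $H:\D\to\overline\D$ with $H\circ F=\mathrm{id}$. By the Schwarz-Pick lemma, $F$ is an automorphism of $\D$.

\medskip\noindent\textbf{Step 5. Convergence on the circle.}
Post-compose with $F^{-1}$, so that $F=\mathrm{id}$. Then $\gamma_n\to\gamma$ for each $\gamma\in\Gamma$. For hyperbolic $\gamma$ this gives $h_n(\gamma^+)=\gamma_n^+\to\gamma^+$, and these points are dense if $\Lambda=S^1$.

If $\Lambda\ne S^1$, let $s\to0$ in (\ref{eq:tail}). We obtain $\int_{\mathcal R}|p-h_n(p)|\to0$ for each family $\mathcal R$. Along a subsequence, $h_n(p)\to p$ at the endpoint of almost every finite ray ending in $S^1\setminus\Lambda$. These points are dense by Proposition \ref{prop:rays}.

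Orientation preserving circle homeomorphisms that converge to the identity on a dense set converge uniformly. This completes the proof.
\end{proof}

\begin{remark}\label{rem:qs}
A minimizing sequence need not be uniformly quasisymmetric. Let $X=Y=(0,1)^2$ and $q=dz^2$. For large $n$, choose a diffeomorphism $u_n$ of $[0,1]$ such that $u_n'\ge1-1/n$ everywhere, $u_n'=n$ on the interval of length $n^{-3}$ centered at $1/2$, and $u_n'\le1$ outside the concentric interval of twice that length. The quasiconformal map $(x,y)\mapsto(u_n(x),y)$ preserves the horizontal foliation. It takes the vertical one to a foliation with Dirichlet integral $\int_0^1dx/u_n'\to1$. By the Dirichlet principle \cite[Theorem 3.2]{SSh}, the sequence is minimizing. But near the middle of the bottom side, two adjacent intervals of equal length have images whose lengths have ratio at least $n/2$.
\end{remark}

\subsection{A question}
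The examples of \S\ref{sec:examples} show that Theorem \ref{thm:main} needs a growth condition. We have not shown that (\ref{eq:slow}) is the weakest possible one.

\begin{que}
Do conditions (1), (2), and (3) imply realizability whenever $A(r)$ grows at most polynomially?
\end{que}

\end{document}
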